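\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ETop}{\mathfrak{ETop}}
\newcommand{\Con}{\mathfrak{Con}}
\newcommand{\Cat}{\mathfrak{Cat}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\List}{\mathrm{List}}
\newcommand{\cod}{\mathrm{cod}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\To}{\Rightarrow}
\newcommand{\ul}[1]{\underline{#1}}

\title{Fibrations of toposes as pullbacks of\\ fibrations of models}
\author{Claude}
\date{Autonomous unpublished manuscript}

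\begin{document}
\maketitle

\begin{abstract}
Hazratpour and Vickers showed that if an extension map $U\colon\T_1\to\T_0$ of contexts for arithmetic universes is a Chevalley (op)fibration, then for each model $M$ of $\T_0$ in an elementary topos $\cS$ with nno, the classifier $p\colon\cS[\T_1/M]\to\cS$ is an (op)fibration of elementary toposes in Johnstone's sense. We give a short proof. On generalized points $p$ is a pullback of $U$, and a pullback of a Grothendieck fibration is a Grothendieck fibration. About the classifier we assume only its defining property over the one base $\cS$.
\end{abstract}

\section{Introduction}

A homomorphism between presentations of spaces will often move points from one space to the other. An element of a set can be pushed forward along a function, and a prime filter of a distributive lattice can be pulled back along a lattice homomorphism. If the presentation lives in an elementary topos $\cS$, the space is a bounded geometric morphism $p\colon\cE\to\cS$. One expects the first kind of behaviour to make $p$ an opfibration, and the second to make it a fibration, in the sense of Johnstone \cite{J93}, \cite[B4.4]{El}.

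Hazratpour and Vickers \cite{HV} confirmed this using the 2-category $\Con$ of contexts for arithmetic universes (AUs) \cite{Vsk}. An extension map $U\colon\T_1\to\T_0$ and a model $M$ of $\T_0$ in $\cS$ determine a classifying topos $p\colon\cS[\T_1/M]\to\cS$ for the $\T_1$-models that reduce to $M$ \cite{Vtop}. Their main theorem, reproved here as Theorem~\ref{thm:main}, is that
\begin{center}
Chevalley's criterion for $U$ implies Johnstone's criterion for $p$,\\
both for fibrations and for opfibrations.
\end{center}

The proof in \cite{HV} starts from the local representability theorem of \cite{Vtop}, which concerns a tower of 2-fibrations over a varying base topos. It then recasts Johnstone's criterion in terms of cartesian 1-cells and 2-cells for a codomain 2-functor, following Buckley \cite{Bu}, and identifies the cartesian 2-cells by analysing the unit of the Chevalley adjunction. The theorem is also treated in Hazratpour's thesis \cite{Ha} and in the journal version of \cite{HV}. As we recall it, the latter states the conclusion with the representable definition of fibration. We have not been able to consult it, so our comparisons are with the arXiv text, but we prove both forms of the conclusion.

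We need none of those three stages. We show that for any topos $\cX$, a geometric morphism $\cX\to\cS[\T_1/M]$ amounts to a geometric morphism $x\colon\cX\to\cS$ together with a $\T_1$-model reducing to $x^*M$, and that the same holds for \emph{all} 2-cells. The theorem then follows by pulling back an ordinary Grothendieck fibration.

One idea is retained from \cite[\S5]{HV}: non-invertible 2-cells are reached by passing to the topos of arrows. The construction in Lemma~\ref{lem:bounded}, which takes the place of local representability, adapts standard arguments on hyperconnected morphisms and bounds \cite[A4.6, B3.1]{El}. The representable definition is due to Street \cite{S74,S80}, and we claim no novelty for its relation to the criteria of Chevalley and Johnstone (cf.\ \cite{Gr,J93,HV}). We prove the two implications that we use. No result of \cite{HV} is assumed.

In what follows, \emph{topos means elementary topos with a natural numbers object (nno).}

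\section{Overview}

In \S\ref{sec:toposes} we form two toposes from a given one, and in \S\ref{sec:contexts} we list the facts needed about models of contexts. In \S\ref{sec:classifier} the two toposes are used to describe all generalized points of a classifier; no fibration hypothesis is involved.

The next two sections translate the hypothesis and the conclusion. In \S\ref{sec:chevalley} the Chevalley criterion gives Grothendieck fibrations between categories of models. In \S\ref{sec:johnstone} Johnstone's axioms are deduced from the representable definition, the four conditions being instances of a single factorization. The theorem is assembled in \S\ref{sec:main}.

\section{Background: The 2-category of toposes}\label{sec:toposes}

Let $\ETop$ be the 2-category of toposes, geometric morphisms and geometric transformations, with hom-categories $[\cX,\cF]$. We identify a geometric morphism $f$ with its inverse image functor $f^*$, so that a 2-cell $f\To g$ is a natural transformation $f^*\to g^*$. Juxtaposition denotes composition of 1-cells and whiskering, and $\circ$ denotes composition within a hom-category.

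Each topos is an AU, and we suppose that it comes with chosen finite limits, finite colimits and list objects. Inverse image functors preserve these up to isomorphism. A morphism $p\colon\cE\to\cS$ is \emph{bounded}, with \emph{bound} $B$, if each object of $\cE$ is a subquotient (a quotient of a subobject) of some $p^*I\times B$. A bounded morphism has a bipullback along every geometric morphism into $\cS$ \cite[B3.3.6]{El}.

The first construction is well known.

\begin{lem}\label{lem:arrow}
The arrow category $\cX^\to$ of a topos $\cX$ is a topos, its AU structure can be chosen componentwise, and $[\cX^\to,\cF]=[\cX,\cF]^\to$ for every topos $\cF$.
\end{lem}

\begin{proof}
$\cX^\to$ is the Artin glueing of the identity functor, hence a topos \cite[A2.1.12]{El}, with componentwise finite limits, finite colimits and nno. The two projections to $\cX$ have right adjoints $A\mapsto(A\to1)$ and $A\mapsto 1_A$. So they are inverse image functors, and list objects are componentwise too.

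A functor $\cF\to\cX^\to$ is a natural transformation between two functors $\cF\to\cX$. If it is an inverse image functor, so are its two components. Conversely, a transformation $e_0^*\to e_1^*$ gives a left exact functor $\cF\to\cX^\to$ with right adjoint $(A_0\to A_1)\mapsto e_{0*}A_0\times_{e_{0*}A_1}e_{1*}A_1$, formed using the mate $e_{1*}\to e_{0*}$.
\end{proof}

The second says that each object of a topos over $\cS$ lies in a bounded part of it.

\begin{lem}\label{lem:bounded}
Let $x\colon\cX\to\cS$ be any geometric morphism and $A$ an object of $\cX$. There is a full subcategory $\cX_A$, containing $A$ and every $x^*I$ and closed under finite products and subquotients, such that $\cX_A$ is a topos, its inclusion is an inverse image functor, and $x^*\colon\cS\to\cX_A$ defines a bounded geometric morphism.
\end{lem}

\begin{proof}
Put $L=\List(A)$, and let $\cX_A$ consist of the subquotients of the objects $x^*I\times L$. Singleton lists and the empty list show that it contains $A$ and each $x^*I$. Concatenation and the length of the first list give a monomorphism $L\times L\to x^*\mathbb{N}\times L$. So $\cX_A$ is closed under finite products, and hence under finite limits.

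Let $X$ be any object of $\cX$, with partial map classifier $\widetilde X$, and put $I=x_*(\widetilde X^L)$. Partial maps $x^*J\times L\rightharpoonup X$ correspond to morphisms $J\to I$. They all therefore factor through one partial map $x^*I\times L\rightharpoonup X$, whose image $X'\subseteq X$ lies in $\cX_A$. A morphism to $X$ from an object of $\cX_A$ has the same image as some such partial map, so it factors through $X'$.

Thus $\cX_A$ is coreflective with left exact inclusion. It is then the category of coalgebras for a left exact comonad, and so a topos \cite[A4.2.1]{El}. The functor $x^*\colon\cS\to\cX_A$ is left exact with right adjoint the restriction of $x_*$. The nno of $\cX_A$ is $x^*\mathbb{N}$, and $L$ is a bound.
\end{proof}

Since $\cX_A$ is replete and its inclusion preserves the AU constructions, we can and do give it the chosen structure of $\cX$. By restricting right adjoints as in the proof, we see that $[\cX_A,\cF]$ is the full subcategory of $[\cX,\cF]$ on those $e$ for which $e^*$ takes its values in $\cX_A$.

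\section{Background: Contexts and their models}\label{sec:contexts}

A \emph{context} \cite{Vsk} is a finite sketch, built in steps from the empty one. Each step adjoins a primitive node, an edge, a commutative triangle, or a fresh node declared to be a terminal or initial object, a pullback, a pushout or a list object. If $\T_1$ is built from $\T_0$ by such steps, forgetting them is an \emph{extension map} $U\colon\T_1\to\T_0$ in the 2-category $\Con$.

A model in a topos is \emph{strict} if it uses the chosen AU structure. Every model is canonically isomorphic to a strict one with the same primitive nodes, and from now on ``model'' means strict model. Write $\Mod_\T(\cX)$ for the category of models of $\T$ in $\cX$ and their homomorphisms. We use the following basic facts from \cite[Proposition~1 and \S2]{Vtop}.

\begin{enumerate}[label=(M\arabic*)]
\item For fixed $\cX$, the assignment $\T\mapsto\Mod_\T(\cX)$ is a 2-functor $\Con\to\Cat$. We write its action on the left, as in $UN$.
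\item For fixed $\T$, the assignment $\cX\mapsto\Mod_\T(\cX)$ is a strict 2-functor $\ETop^{\mathrm{op}}\to\Cat$. The model $k^*N$ is obtained by applying the functor $k^*$ to $N$ and taking the canonical strict isomorph. For a 2-cell $\gamma$, the homomorphism $\gamma^*N$ is given, through these isomorphisms, by the components of $\gamma$.
\item For a context map $H$ there are isomorphisms $k^*(HN)\cong H(k^*N)$, natural in $N$ and $k$. They are identities if $H$ is an extension map.
\item If $U$ is an extension map, a model $N$ can be transported along any isomorphism $UN\cong N_0$ to an isomorphic model with reduct $N_0$.
\end{enumerate}

With the AU structures chosen in \S\ref{sec:toposes}, a model in $\cX^\to$ is a homomorphism of models in $\cX$, and a model in $\cX_A$ is a model in $\cX$ whose nodes all lie in $\cX_A$. Reducts and the operations of (M2) are computed componentwise in the first case, and as in $\cX$ in the second.

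\section{Classifying toposes of contexts in $\ETop$}\label{sec:classifier}

Fix an extension map $U\colon\T_1\to\T_0$ and a model $M$ of $\T_0$ in $\cS$. The \emph{classifier} \cite[\S4]{Vtop} is a bounded morphism $p\colon\cE=\cS[\T_1/M]\to\cS$, with a $\T_1$-model $G$ in $\cE$ such that $UG=p^*M$. It is defined by the following property.

\begin{enumerate}[label=(C)]
\item Let $x\colon\cX\to\cS$ be \emph{bounded}. Send each pair $(e\colon\cX\to\cE,\ \phi\colon pe\cong x)$ to the transport of $e^*G$ along $\phi^*M$. This is an equivalence from the category of such pairs, with the 2-cells compatible with the $\phi$'s, to the fibre of $U\colon\Mod_{\T_1}(\cX)\to\Mod_{\T_0}(\cX)$ over $x^*M$.
\end{enumerate}

For any topos $\cX$, form the strict pullback of categories
\begin{equation}\label{eq:pb}
\begin{tikzcd}[column sep=huge]
\cP(\cX)\ar[r]\ar[d] & \Mod_{\T_1}(\cX)\ar[d,"U"]\\
{[\cX,\cS]}\ar[r,"x\,\mapsto\,x^*M"'] & \Mod_{\T_0}(\cX).
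\end{tikzcd}
\end{equation}
Its objects are pairs $(x,N)$ with $UN=x^*M$, and its morphisms are pairs $(\alpha,h)$ with $Uh=\alpha^*M$. By (M2) and (M3) we have a functor
\[
\Phi_\cX\colon[\cX,\cE]\to\cP(\cX),\qquad e\mapsto(pe,\,e^*G),\qquad\gamma\mapsto(p\gamma,\,\gamma^*G).
\]
The descriptions of morphisms and models in \S\S\ref{sec:toposes}--\ref{sec:contexts} show that $\Phi_{\cX^\to}$ is the functor induced by $\Phi_\cX$ on arrow categories, and that $\Phi_{\cX_A}$ is a restriction of $\Phi_\cX$ to full subcategories.

\begin{prop}\label{prop:points}
$\Phi_\cX$ is an equivalence for every topos $\cX$.
\end{prop}

\begin{proof}
We first prove, for every $\cX$, that
\begin{enumerate}[label=(\alph*)]
\item each object $(x,N)$ of $\cP(\cX)$ is isomorphic to some $\Phi e$;
\item each isomorphism $(\phi,h)\colon\Phi e\to\Phi e'$ is $\Phi\omega$ for a unique isomorphism $\omega\colon e\To e'$.
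\end{enumerate}
In (b), put $x=pe'$. If $x$ is bounded, then (a) is the essential surjectivity in (C), and (b) is the full faithfulness in (C) for the pairs $(e,\phi)$ and $(e',1)$.

For general $x$ it is enough to find $A$ such that the data lie in $\cX_A$, since $x$ is bounded there. For (a), take the coproduct of the finitely many objects that make up $N$. For (b), take $A=e^*B+e'^*B$, where $B$ is a bound for $p$. Then $e^*$ sends each object of $\cE$ to a subquotient of some $e^*p^*I\times e^*B\cong x^*I\times e^*B$. So it takes its values in $\cX_A$, and so likewise does $e'^*$. This proves (a) and (b).

It remains to show that $\Phi_\cX$ is full and faithful. A morphism $u\colon\Phi e_0\to\Phi e_1$ is an object of $\cP(\cX^\to)$. By (a) for $\cX^\to$, there are a 2-cell $\gamma\colon e_0'\To e_1'$ and isomorphisms $w_j\colon\Phi e_j'\to\Phi e_j$ with $u\circ w_0=w_1\circ\Phi\gamma$. By (b) we have $w_j=\Phi\omega_j$, and then $u=\Phi(\omega_1\circ\gamma\circ\omega_0^{-1})$.

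Finally, let $\gamma,\delta\colon e_0\To e_1$ have $\Phi\gamma=\Phi\delta$. By (b) for $\cX^\to$, the identity on this object lifts to an isomorphism $(\omega_0,\omega_1)\colon\gamma\to\delta$. Each $\Phi\omega_j$ is an identity, so each $\omega_j$ is an identity by the uniqueness in (b). Hence $\gamma=\delta$.
\end{proof}

\section{The Chevalley criterion in $\Con$}\label{sec:chevalley}

Recall that a morphism $h$ is \emph{cartesian} for a functor $F$ if, whenever $h'$ has the same codomain and $Fh'=Fh\circ v$, there is a unique $w$ with $Fw=v$ and $h\circ w=h'$. Isomorphisms are cartesian, cartesian morphisms compose, and two cartesian lifts of a morphism with the same codomain differ by an isomorphism.

Each context $\T$ has an arrow context $\T^\to$, whose models are the homomorphisms of $\T$-models. Pulling $U$ back along $\cod\colon\T_0^\to\to\T_0$ repeats the steps of $U$ on the second copy of $\T_0$ \cite{Vsk}. The result is a context $\cod^*\T_1$ whose models form the comma category of pairs $(u\colon N_0\to UN,\ N)$. The canonical map $\Gamma\colon\T_1^\to\to\cod^*\T_1$ sends $h\colon N'\to N$ to $(Uh,N)$.

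\begin{defn}[{\cite[\S6]{HV}}]
$U$ is a \emph{Chevalley fibration} if $\Gamma$ has a right adjoint $\Lambda$ in $\Con$ with identity counit. It is a \emph{Chevalley opfibration} if the corresponding map $\T_1^\to\to\dom^*\T_1$ has a left adjoint with identity unit.
\end{defn}

In \cite{HV} the adjunction is taken in the slice over $\T_0$; we shall not need this.

\begin{lem}\label{lem:chevalley}
If $U$ is a Chevalley fibration, then
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item $U\colon\Mod_{\T_1}(\cX)\to\Mod_{\T_0}(\cX)$ is a Grothendieck fibration for every topos $\cX$;
\item $k^*$ preserves cartesian homomorphisms, for every geometric morphism $k$.
\end{enumerate}
\end{lem}

\begin{proof}
By (M1), $\Gamma\dashv\Lambda$ on models in $\cX$, with identity counit. So for $c=(u,N)$, the homomorphism $h=\Lambda c$ has codomain $N$ and lies over $u$. Let $h'$ have codomain $N$, with $Uh'=u\circ v$. The morphism $(v,1_N)\colon\Gamma h'\to c$ is the $\Gamma$-image of a unique morphism $h'\to h$. That is, there is a unique $w$ with $Uw=v$ and $h\circ w=h'$. Thus $\Lambda c$ is cartesian, which gives (F1).

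It follows that a homomorphism is cartesian just when it is isomorphic, in the arrow category, to some $\Lambda c$. Since $k^*(\Lambda c)\cong\Lambda(k^*c)$ by (M3), we get (F2).
\end{proof}

\section{Johnstone's criterion}\label{sec:johnstone}

Let $p\colon E\to B$ be a 1-cell in a 2-category $\K$. A 2-cell in $\K(X,E)$ is called \emph{cartesian} if it is so for the functor $\K(X,p)$.

\begin{defn}
$p$ is a \emph{representable fibration} if the following hold.
\begin{enumerate}[label=(R\arabic*)]
\item For all $e\colon X\to E$ and $\alpha\colon x\To pe$, there are a cartesian $\gamma\colon e'\To e$ and an isomorphism $\phi\colon pe'\To x$ with $p\gamma=\alpha\circ\phi$.
\item If $\gamma$ is cartesian, then so is $\gamma k$ for every $k\colon X'\to X$.
\end{enumerate}
\end{defn}

We state Johnstone's criterion in the form of \cite[\S8]{HV}, whose notation we largely follow. For a 1-cell $q\colon Z\to Y$, a \emph{square} $s\colon q\to p$ consists of 1-cells $\bar s\colon Z\to E$ and $\ul s\colon Y\to B$ and an isomorphism $\hat s\colon p\bar s\To\ul sq$. A \emph{2-cell} $\theta\colon s\To t$ consists of $\bar\theta\colon\bar s\To\bar t$ and $\ul\theta\colon\ul s\To\ul t$ such that
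\begin{equation}\label{eq:2cell}
\hat t\circ p\bar\theta=\ul\theta q\circ\hat s .
\end{equation}
Squares compose by pasting. A square or 2-cell lies \emph{over} its underlined part, and is \emph{vertical} if that part is an identity.

A square $f\colon p_f\to p$ is a \emph{bipullback} if, for every $Z$, it induces an equivalence from the category of 1-cells $Z\to\dom(p_f)$ to the iso-comma category of $\K(Z,p)$ and $\K(Z,\ul f)$. This has the following consequence.

\begin{enumerate}[label=(B)]
\item Composition with $f$ is an equivalence from the squares $q\to p_f$ over a given $\ul k$ to the squares $q\to p$ over $\ul f\,\ul k$, with vertical 2-cells as morphisms on both sides.
\end{enumerate}
Indeed, a square $s$ over $\ul f\,\ul k$ is an object $(\bar s,\ul kq,\hat s)$ of the iso-comma category, and essential surjectivity supplies $v$ with a vertical isomorphism $fv\cong s$. A vertical $\lambda\colon fv'\To fv$ is a morphism $(\bar\lambda,\hat v^{-1}\circ\hat v')$ of that category, and full faithfulness supplies a unique vertical $\mu$ with $f\mu=\lambda$.

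\begin{defn}
$p$ is a \emph{Johnstone fibration} if it has bipullbacks along all 1-cells into $B$, and one can assign to each 2-cell $\ul\alpha\colon\ul f\To\ul g\colon Y\to B$, with bipullbacks $f\colon p_f\to p$ and $g\colon p_g\to p$ over $\ul f$ and $\ul g$,
\begin{enumerate}[label=(J\arabic*)]
\item a vertical square $r_\alpha\colon p_g\to p_f$ and a 2-cell $\alpha\colon fr_\alpha\To g$ over $\ul\alpha$,
\end{enumerate}
subject to the following conditions.
\begin{enumerate}[label=(J\arabic*),start=2]
\item If $\ul\gamma=\ul\beta\circ\ul\alpha$, there is a vertical isomorphism $\mu\colon r_\alpha r_\beta\To r_\gamma$ with $\gamma\circ f\mu=\beta\circ\alpha r_\beta$.
\item If $g=f$ and $\ul\alpha$ is the identity, there is a vertical isomorphism $\mu\colon1\To r_\alpha$ with $\alpha\circ f\mu=1_f$.
\item Let $\alpha'\colon f'r_{\alpha'}\To g'$ be assigned to $\ul\alpha\,\ul k$, where $\ul k\colon Y'\to Y$. Let $k_f\colon p_{f'}\to p_f$ and $k_g\colon p_{g'}\to p_g$ be squares over $\ul k$, with vertical isomorphisms $\rho\colon fk_f\To f'$ and $\pi\colon gk_g\To g'$. Then there is a vertical isomorphism $\mu\colon k_fr_{\alpha'}\To r_\alpha k_g$ with $\pi\circ\alpha k_g\circ f\mu=\alpha'\circ\rho r_{\alpha'}$.
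\item Let $v_0\colon q\to p_f$ and $v_1\colon q\to p_g$ be vertical, and let $\alpha_0\colon fv_0\To gv_1$ lie over $\ul\alpha$. Then there is a unique vertical $\mu\colon v_0\To r_\alpha v_1$ with $\alpha v_1\circ f\mu=\alpha_0$.
\end{enumerate}
\end{defn}

\emph{Opfibrations}, representable or Johnstone, are defined by reversing the 2-cells of $\K$.

\begin{prop}\label{prop:johnstone}
A representable fibration that has bipullbacks along all 1-cells into its codomain is a Johnstone fibration.
\end{prop}

\begin{proof}
Call a 2-cell $\theta$ between squares into $p$ cartesian if $\bar\theta$ is. Such 2-cells include the isomorphisms, and are closed under $\circ$ and, by (R2), under $\theta\mapsto\theta k$.

Apply (R1) to $\hat g^{-1}\circ\ul\alpha p_g\colon\ul fp_g\To p\bar g$. The result is exactly a square $s\colon p_g\to p$ over $\ul f$ with a cartesian 2-cell $s\To g$ over $\ul\alpha$. By (B) there is a vertical isomorphism $fr_\alpha\cong s$ for some vertical $r_\alpha$. Composing gives (J1), with $\alpha$ cartesian.

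Now let $v,v'\colon q\to p_f$ lie over the same 1-cell, and let $\theta\colon fv\To t$ and $\theta'\colon fv'\To t$ lie over the same 2-cell, with $\theta$ cartesian. We claim that
\[
\theta\circ f\mu=\theta'\quad\text{for a unique vertical }\mu\colon v'\To v .
\]
Write $s=fv$ and $s'=fv'$. By \eqref{eq:2cell}, $p\bar\theta'=p\bar\theta\circ\hat s^{-1}\circ\hat s'$. So there is a unique $\bar\lambda$ with $\bar\theta\circ\bar\lambda=\bar\theta'$ and $p\bar\lambda=\hat s^{-1}\circ\hat s'$. In other words, there is a unique vertical $\lambda\colon s'\To s$ with $\theta\circ\lambda=\theta'$, and (B) gives the claim. If $\theta'$ is also cartesian, then $\mu$ is invertible: exchange $\theta$ and $\theta'$ and use uniqueness.

The four conditions are the following cases of the claim.
\[
\begin{array}{c|cccc}
 & \text{(J2)} & \text{(J3)} & \text{(J4)} & \text{(J5)}\\ \hline
\theta & \gamma & \alpha & \pi\circ\alpha k_g & \alpha v_1\\
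\theta' & \beta\circ\alpha r_\beta & 1_f & \alpha'\circ\rho r_{\alpha'} & \alpha_0
\end{array}
\]
In every column $\theta$ is cartesian, and in the first three $\theta'$ is too.
\end{proof}

\section{Main results}\label{sec:main}

\begin{thm}[Hazratpour--Vickers]\label{thm:main}
Let the extension map $U\colon\T_1\to\T_0$ be a Chevalley (op)fibration, and let $M$ be a model of $\T_0$ in a topos $\cS$. Then $p\colon\cS[\T_1/M]\to\cS$ is an (op)fibration in $\ETop$, both representably and in Johnstone's sense.
\end{thm}

\begin{proof}
Take the case of fibrations. By (F1), the right-hand side of \eqref{eq:pb} is a Grothendieck fibration. Hence so is its pullback $\cP(\cX)\to[\cX,\cS]$, with $(\alpha,h)$ cartesian if and only if $h$ is. The functor $[\cX,p]$ is this fibration preceded by the equivalence $\Phi_\cX$ of Proposition~\ref{prop:points}. So it satisfies (R1), and
\[
\gamma\text{ is cartesian}\iff\gamma^*G\text{ is cartesian}.
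\]
As $(\gamma k)^*G=k^*(\gamma^*G)$, condition (R2) follows from (F2). Finally, $p$ has the required bipullbacks because it is bounded, and Proposition~\ref{prop:johnstone} applies.

For opfibrations, reverse the 2-cells and homomorphisms in \S\S\ref{sec:chevalley}--\ref{sec:johnstone} and in the paragraph above. Proposition~\ref{prop:points} needs no change, since the opposite of an equivalence is an equivalence.
\end{proof}

The hypothesis on $U$ was used only through (F1) and (F2). These can often be checked directly, without constructing an adjoint in $\Con$. Here are the two examples of the introduction, both also treated in \cite{HV}.

\begin{enumerate}[label=(\roman*)]
\item Let $U$ forget the point of a pointed object. Points push forward along morphisms, and every homomorphism is opcartesian. So $\cS/M\to\cS$ is an opfibration.
\item Let $U$ forget a prime filter of a distributive lattice. Prime filters pull back along lattice homomorphisms, and $h\colon(L_0,F_0)\to(L_1,F_1)$ is cartesian just when $F_0=h^{-1}F_1$. Inverse image functors preserve this condition, so the spectrum of a distributive lattice in $\cS$ is a fibration over $\cS$.
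\end{enumerate}

\section{Concluding thoughts}

All the topos theory in the argument goes into Proposition~\ref{prop:points}, which holds for every extension map. It says that the universal property of a classifier, stated for bounded toposes and for 2-cells over a fixed base, already governs unbounded toposes and arbitrary 2-cells. Fibrations pass from $U$ to $p$ simply because they are stable under pullback. It would be interesting to see which other pullback-stable properties of model reduction can be transferred to classifiers in the same way.

\end{document}
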